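\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Determination of the manifold and of both material tensors for anisotropic Maxwell and Dirac systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Maxwell's equations, and their completion to a system of Dirac type, on a compact oriented $3$-manifold with boundary. The permittivity and the permeability are smooth and are not assumed to be proportional. Krupchyk, Kurylev and Lassas recovered the Betti numbers from the response operator of the Dirac system on a part of the boundary. We show that the same data determine the manifold up to diffeomorphism, and each material tensor up to isometry. For an open dense set of media, containing all biaxial media, they determine the manifold and both tensors up to a single diffeomorphism. No analyticity, convexity or smallness is assumed. Combined with the recently announced solution of the anisotropic Calder\'on problem, the method also gives generic uniqueness for the physical Maxwell system in a domain with connected boundary, from data on the whole boundary.
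\end{abstract}

\section{Introduction}

An electromagnetic field in a domain $M\subset\R^3$ satisfies
\[
\operatorname{curl}E=-\mu H_t,\qquad \operatorname{curl}H=\epsilon E_t,
\]
where the permittivity $\epsilon$ and the permeability $\mu$ are smooth positive definite matrix functions. The response operator sends the tangential part of $E$ on the boundary to that of $H$. In the invariant formulation, $M$ is a $3$-manifold and $\epsilon,\mu$ are encoded by two Riemannian metrics $g_\epsilon,g_\mu$. The inverse problem asks whether the response operator determines $(M,g_\epsilon,g_\mu)$ up to a diffeomorphism.

For scalar $\epsilon$ and $\mu$ in $\R^3$, uniqueness was proved in \cite{OPS}. If $\epsilon$ and $\mu$ are proportional, both polarizations travel at the same speed. This case was solved in the time domain in \cite{KLS} by the boundary control method; see also \cite{BD}, \cite{KL} for Dirac operators, and \cite{KSU} for a fixed frequency. For unrelated tensors there are two speeds, and the sharp unique continuation theorem behind that method is lost. Here Krupchyk, Kurylev and Lassas \cite{KrKL} recovered the Betti numbers of $M$ from the response operator of the Dirac type completion of Maxwell's equations, given on an open set $\Gamma\subset\p M$. They also recovered the first Betti number from the physical response operator. Holman and Torega \cite{HT} studied the recovery of the two metrics and of their derivatives at the boundary. Recently, uniqueness in the smooth anisotropic Calder\'on problem, which concerns a single metric, was announced in \cite{OA}. We know of no earlier global uniqueness theorem for a general pair of smooth tensors.

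In this paper we use the Dirac data of \cite{KrKL}. We first observe that they contain the data of two scalar wave equations, and hence determine $(M,g_\epsilon)$ and $(M,g_\mu)$ separately. The main difficulty is to show that the two resulting isometries coincide. We prove that they do on every component of the biaxial set which meets $\Gamma$. This gives full uniqueness for an open dense set of media, with no assumption on the competing medium. We have not been able to treat every smooth medium: our argument for matching the isometries does not cross a layer in which the medium is isotropic or uniaxial.

The matching uses only a low frequency limit of the physical response operator. This limit yields a linear operator acting on $g_\epsilon$-harmonic functions, which we localize by an argument of Hartogs type. Shrinking the set that carries such an operator, attaching a cap to $\Gamma$, and continuing through a touching ball all occur in \cite{OA}, for two metrics that agree on one side of a surface. Our argument exploits instead that $g_\epsilon$ and $g_\mu$ are not conformal. This allows a function $\phi$ to be a strict Carleman weight for one metric while $-\phi$ is a strict Carleman weight for the other. No result of \cite{OA} is used outside Corollary \ref{cor}.

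Section 2 contains the setting, the results and examples. Section 3 treats the complete Maxwell system. Section 4 treats the physical system and the genericity of the hypotheses.

\section{Preliminaries and statement of the main results}

\subsection{The physical and the complete Maxwell system}

A \emph{medium} is a triple $(M,g_\epsilon,g_\mu)$, where $M$ is a smooth compact connected oriented $3$-manifold with $\p M\ne\emptyset$, and $g_\epsilon,g_\mu$ are smooth Riemannian metrics, with Hodge operators $*_\epsilon,*_\mu$. In $\R^3$ one has $g_\epsilon^{-1}=\epsilon/\det\epsilon$ and $g_\mu^{-1}=\mu/\det\mu$. Maxwell's equations for the $1$-forms $E,H$ read
\begin{equation}\label{max}
dE=-*_\mu H_t,\qquad dH=*_\epsilon E_t .
\end{equation}
The \emph{complete Maxwell system}, or Dirac system, of \cite{KrKL} is
\begin{equation}\label{dirac}
\begin{aligned}
\omega^0_t&=-*_\mu d*_\epsilon\omega^1,&\qquad \omega^1_t&=-d\omega^0+*_\epsilon d*_\mu\omega^2,\\
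\omega^3_t&=-d\omega^2,&\omega^2_t&=-d\omega^1-*_\mu d*_\epsilon\omega^3,
\end{aligned}
\end{equation}
where $\omega^k$ is a $k$-form. A solution of \eqref{max} that starts from rest gives the solution $(0,E,*_\mu H,0)$ of \eqref{dirac}. We write $\bt$ for the pull-back to $\p M$, and $\mathbf n\omega=(\bt{*_\epsilon}\omega^1,\bt{*_\mu}\omega^2,\bt{*_\epsilon}\omega^3)$.

\subsection{Biaxial points and optic planes}

As in crystal optics, a point is \emph{biaxial} if $g_\epsilon^{-1}g_\mu$, or equivalently $\epsilon^{-1}\mu$, has three distinct eigenvalues there. The biaxial points form an open set. For a nonempty open $\Gamma\subset\p M$, let $\B_\Gamma$ be the union of the components of this set which meet $\Gamma$.

A plane in $T_xM$ is \emph{optic} if $g_\epsilon$ and $g_\mu$ are proportional on it. At a biaxial point, $g_\mu-cg_\epsilon$ vanishes on a plane only if $c$ is the middle eigenvalue, and it is then a product of two independent linear forms. So there are exactly two optic planes, and locally they depend smoothly on the point. An \emph{optic surface} is a smoothly embedded open disc in $M$, possibly in $\p M$, all of whose tangent planes are optic.

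\subsection{Boundary data and main results}

For smooth sources with compact support in $\Gamma\times\R_-$, consider the solution of \eqref{dirac} with $\bt\omega=f$ and the solution of \eqref{max} with $\bt E=k$, both vanishing for large negative $t$. The response operators are
\[
R_\Gamma f=\mathbf n\omega|_{\Gamma\times\R_-},\qquad \widetilde R_\Gamma k=\bt H|_{\Gamma\times\R_-}.
\]
Primes will refer to a second medium whose boundary contains the same oriented surface $\Gamma$. The two media are \emph{equivalent} if one diffeomorphism $M\to M'$, equal to the identity on $\Gamma$, pulls $g'_\epsilon$ back to $g_\epsilon$ and $g'_\mu$ back to $g_\mu$. Equivalent media have the same response operators.

\begin{thm}\label{thm1}
Let two media satisfy $R_\Gamma=R'_\Gamma$.
\begin{itemize}
\item[(i)] There are diffeomorphisms $F_\epsilon,F_\mu:M\to M'$ such that
\begin{equation}\label{iso}
F_\epsilon^*g'_\epsilon=g_\epsilon,\qquad F_\mu^*g'_\mu=g_\mu,\qquad F_\epsilon|_\Gamma=F_\mu|_\Gamma=\id .
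\end{equation}
\item[(ii)] They coincide on $\B_\Gamma$. In particular, if $\B_\Gamma$ is dense in $M$, the two media are equivalent.
\end{itemize}
\end{thm}

For the physical system we can match the isometries under one more condition.

\begin{thm}\label{thm2}
Let two media satisfy $\widetilde R_\Gamma=\widetilde R'_\Gamma$, and let $F_\epsilon,F_\mu$ be diffeomorphisms satisfying \eqref{iso}. If $\B_\Gamma$ contains no optic surface, then $F_\epsilon=F_\mu$ on $\B_\Gamma$.
\end{thm}

\begin{prop}\label{generic}
Given $M$ and $\Gamma$, the pairs $(g_\epsilon,g_\mu)$ for which $\B_\Gamma$ is dense and contains no optic surface include an open dense set in the $C^\infty$ topology.
\end{prop}

The main theorem of the preprint \cite{OA}, with its full boundary corollary, contains the following statement.
\begin{itemize}
\item[(C)] If two smooth metrics on $M$ have the same map $f\mapsto\bt{*du^f}|_\Gamma$, where $u^f$ is the harmonic extension of $f\in C_0^\infty(\Gamma)$, then they are isometric by a diffeomorphism equal to the identity on $\Gamma$.
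\end{itemize}

\begin{cor}\label{cor}
Assume \textup{(C)}. Let $M=M'$ have second Betti number zero, as does any domain in $\R^3$ with connected boundary. Suppose that $\B_\Gamma$ is dense and contains no optic surface, and that $\widetilde R_\Gamma=\widetilde R'_\Gamma$.
\begin{itemize}
\item[(a)] If $\Gamma=\p M$, the two media are equivalent.
\item[(b)] If $\Gamma$ is arbitrary and $g_\mu=g'_\mu$, then $g_\epsilon=g'_\epsilon$.
\end{itemize}
\end{cor}

\subsection{Examples}

\begin{exmp}
Remove from a ball a thin tube around a closed curve. The Betti numbers do not depend on the curve, but a trefoil and a round circle give different fundamental groups. By Theorem \ref{thm1}(i), $R_\Gamma$ tells the two cavities apart, whatever the material.
\end{exmp}

\begin{exmp}
Let $M\subset\R^3$ have any shape, let $\mu$ be scalar, and let $\epsilon(x)$ have three distinct eigenvalues at every point. Then $\B_\Gamma=M$, so $R_\Gamma$ determines this crystal among all media, however small $\Gamma$ is.
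\end{exmp}

\section{Proof of Theorem \ref{thm1}}

From now on $g=g_\epsilon$ and $h=g_\mu$. Unmarked norms are $L^2$ norms, and pairings are complex bilinear.

\subsection{Two scalar wave equations}

The operator $P=*_hd*_gd$ on functions is the weighted Laplacian $m^{-1}\p_im\gamma^{ij}\p_j$, where $m=\sqrt{\det h}$ and $m\gamma^{ij}=\sqrt{\det g}\,g^{ij}$. If $p_{tt}=Pp$, then $\omega=(p_t,-dp,0,0)$ solves \eqref{dirac}. So $R_\Gamma$ determines, on $\Gamma$, the map from the boundary value of $p$ to its flux $\bt{*_g}dp$. Likewise, if $q_{tt}=*_gd*_hdq$, then $(0,0,-*_hdq,*_gq_t)$ solves \eqref{dirac}. So $R_\Gamma$ determines, on $\Gamma$, the map from the flux $\bt{*_h}dq$ to the boundary value of $q$.

We use the uniqueness theorem of the boundary control method with data on a part of the boundary \cite{BK,KK}, \cite[Chapters 3 and 4]{KKL}. It says that two weighted Laplacians with the same hyperbolic Dirichlet-to-flux map on $\Gamma$, or the same flux-to-Dirichlet map, agree up to a diffeomorphism fixing $\Gamma$ and a gauge transformation. Thus, after the manifolds are identified, there is a smooth $\kappa>0$ with
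\[
\gamma'=\gamma,\qquad m'=\kappa^{-2}m,\qquad P'=\kappa P\kappa^{-1},\qquad p'=\kappa p,
\]
for waves $p,p'$ with the same source. These waves have the same Cauchy data on $\Gamma$, so $\kappa=1$ and $d\kappa=0$ there. Since $P'1=0$, we have $P\kappa^{-1}=0$, and unique continuation gives $\kappa=1$.

In dimension three $\sqrt{\det g}\,g^{-1}$ determines $g$. The first wave equation therefore gives $F_\epsilon$, and shows also that $F_\epsilon$ pulls the volume form of $g'_\mu$ back to that of $g_\mu$. The second gives $F_\mu$. This proves (i).

Put $F=F_\epsilon^{-1}\circ F_\mu$. Pulling back by $F_\mu$, we may assume that the second medium is $(M,F^*g,h)$. The map $F$ fixes $\Gamma$ pointwise and preserves the volume form of $h$. We must show that $F=\id$ on $\B_\Gamma$. In view of Theorem \ref{thm2}, we shall use only $\widetilde R_\Gamma$, and shall say explicitly when the preservation of volume is needed.

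\subsection{The low frequency limit}

We recall some Hodge theory \cite{Sch}. The closed $L^2$ one-forms with zero tangential trace form the space $\mathcal Z=dH^1_0\oplus\mathcal H^1_D$, where $\mathcal H_D^1$ is the finite dimensional space of Dirichlet harmonic fields of $g$. A closed $2$-form $D$ is exact if and only if $\int\theta\wedge D=0$ for all $\theta\in\mathcal H^1_D$. For $1$-forms,
\begin{align}
\|e\|&\le C\|de\|&&\text{if $\bt e=0$ and $e\perp_g\mathcal Z$},\label{h1}\\
\|H\|_{H^1}&\le C\|dH\|&&\text{if $H$ is $h$-orthogonal to all closed forms}.\label{h2}
\end{align}
In the second case $d*_hH=0$, $\bt{*_h}H=0$, and $H$ is smooth if $dH$ is.

Let $\U$ be spanned by the constants and by those $g$-harmonic $u$ with $u|_{\p M}\in C_0^\infty(\Gamma)$ for which $*_gdu$ is exact. Exactness amounts to the finitely many conditions
\begin{equation}\label{flux}
\int_\Gamma u\,\bt{*_g}\theta=0,\qquad\theta\in\mathcal H^1_D .
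\end{equation}

\begin{lem}\label{low}
There is a linear map $u\mapsto\eta_u$ from $\U$ to smooth $1$-forms such that
\[
d\eta_u=(F^*-1)*_gdu,\qquad d*_h\eta_u=0,\qquad\|\eta_u\|\le C\|d\eta_u\|,
\]
and all components of $\eta_u$ vanish on $\Gamma$.
\end{lem}

\begin{proof}
Let $u\in\U$ be real. Take the source $k=\chi(t)\bt\,du$, where $\chi\in C_0^\infty(\R_-)$ is nonnegative and nonzero. For \eqref{dirac} this is the source $(0,k,0)$. By translation invariance and causality the response is known for all times. The Laplace transform at $s>0$, divided by that of $\chi$, gives fields with
\begin{equation}\label{lap}
dE=-s*_hH,\qquad dH=s*_gE,\qquad\bt E=\bt\,du,
\end{equation}
for which $\bt H|_\Gamma$ is known. Since $*_gE$ and $*_gdu$ are exact, \eqref{h1} applies to $e=E-du$, and $\|e\|\le Cs\|H\|$. The identity $\int d(e\wedge H)=0$ reads $\|H\|_h^2+\|e\|_g^2=-(e,du)_g$. Hence $H=O(s)$ and $e=O(s^2)$.

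As $s*_hH=-de$ and $\bt e=0$, \eqref{h2} applies to $H$. So $H/s$ converges in $H^1$, as $s\to0$, to the solution $H_u$ of $dH_u=*_gdu$ which is $h$-orthogonal to closed forms. In the second medium the same source corresponds to $F^*u$, and gives $H'_u$ with $dH'_u=F^**_gdu$. Take $\eta_u=H'_u-H_u$.
\end{proof}

We shall work in a small coordinate ball $B$ about a point $x_0=0$ of one of two types.
\begin{itemize}
\item[(B)] $x_0\in\Gamma$, and $M$ is given by $x_3\ge0$.
\item[(I)] $x_0$ is an interior point, and there is a connected open set $U\not\ni x_0$ which meets $\Gamma$, contains $B\cap\{x_3<0\}$, and on which $F=\id$.
\end{itemize}
In case (I), $\eta_u=0$ in $U$ by unique continuation. Write $F(x)=x+X(x)$ and $F_t(x)=x+tX(x)$, $0\le t\le1$. In both cases $X=0$ on $x_3=0$, and $F_t$ preserves the side $x_3\ge0$. By the homotopy formula, the $1$-form
\[
T_u(V)=\int_0^1(*_gdu)_{F_t(x)}\big(X(x),dF_tV\big)\,dt
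\]
satisfies $dT_u=d\eta_u$. Hence $\eta_u-T_u=d(Lu)$ for a function $Lu$ which vanishes, with its differential, on $x_3=0$. It satisfies
\begin{equation}\label{eqL}
\Delta_hLu=-\div_hT_u .
\end{equation}
For smooth $v$ with compact support in $B$, integration by parts gives
\begin{equation}\label{ident}
\int\!\!\int_0^1\sqrt{\det g(F_tx)}\,\det\big(\nabla^gu(F_tx),X,dF_t\nabla^hv\big)\,dt\,dV_h=\int Lu\,\Delta_hv\,dV_h .
\end{equation}

\subsection{Determination at the boundary}

The second case of the next lemma is a low frequency counterpart of a result in \cite{HT}.

\begin{lem}\label{bdry}
Let $x_0\in\Gamma$. If $F$ preserves a volume form, or if $T_{x_0}\Gamma$ is not optic, then $dF(x_0)=I$.
\end{lem}

\begin{proof}
Write $x=(x',x_3)$ and $X=x_3V(x')+O(x_3^2)$, so that $V_3>-1$. Let $k\ne0$ be a constant covector on $\Gamma$. Let $k^g,k^h$ be its duals for the induced metrics, and $n_g,n_h$ the inward unit normals. Solving the eikonal and transport equations in Taylor series in $x_3$, we obtain functions $e^{\lambda\Phi}a$ and $v=e^{\lambda\Psi}b$, supported near $x_0$, which are $g$-harmonic and $h$-harmonic up to $O(\lambda^{-\infty})$ in $C^\infty$. On $x_3=0$ the amplitudes are arbitrary cut-off functions, $\Phi=-\Psi=ik\cdot x'$, and
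\[
\nabla^g\Phi=Z=ik^g-|k|_gn_g,\qquad\nabla^h\Psi=Z'=-ik^h-|k|_hn_h .
\]
The integrals \eqref{flux} for $e^{\lambda\Phi}a$ are $O(\lambda^{-\infty})$. So there is $u\in\U$ with $u=e^{\lambda\Phi}a+O(\lambda^{-\infty})$, and the right side of \eqref{ident} tends to zero as $\lambda\to\infty$.

On the left, $\Phi(F_tx)+\Psi(x)=-x_3c(t,x')+O(x_3^2)$, where $c$ is affine in $t$ and $\Re c>0$. After the substitution $x_3\mapsto x_3/\lambda$, the left side tends to the integral over $\Gamma$, against a positive density, of
\[
ab\det(Z,V,Z')\int_0^1\frac{dt}{c(t,x')^2}=\frac{ab\det(Z,V,Z')}{c(0,x')c(1,x')}.
\]
Thus $\det(Z,V,Z')=0$. The real and imaginary parts give
\begin{align}
\det(k^g,V,k^h)+|k|_g|k|_h\det(n_g,V,n_h)&=0,\label{re}\\
|k|_h\det(k^g,V,n_h)+|k|_g\det(k^h,V,n_g)&=0.\label{im}
\end{align}
If $F$ preserves a volume form, then $V_3=0$. If the tangent plane is not optic, use \eqref{re} first for a $k$ with $k^g\parallel k^h$, and then for a $k$ with $k^g,k^h$ independent. Again $V_3(x_0)=0$. Finally, if $V(x_0)\ne0$, choose $k$ with $k(V(x_0))=0$. The two determinants in \eqref{im} are then nonzero and have the same sign, a contradiction.
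\end{proof}

The central estimate is the following. Its proof occupies the next three subsections.

\begin{prop}\label{main}
Let $x_0$ be a biaxial point, either of type \textup{(I)}, or of type \textup{(B)} with $dF=I$ on $\Gamma$ near $x_0$. For $y_3>0$ put
\[
\Q(y)=y_3|dX(y)|^2+y_3^{-1}|X(y)|^2 .
\]
If the plane $x_3=0$ is not optic at $x_0$, then $|X|\le C\Q$ near $x_0$. If it is optic, there is a smooth vector field $\vb$ with $\vb_3=1$ such that $|X-X_3\vb|\le C\Q$ near $x_0$.
\end{prop}

We first bring both cases to one form. In case (B), attach to $M$ a thin cap $U=\{-\varsigma(x')\le x_3<0\}$, where $\varsigma\in C_0^\infty$ is positive on a small disc about $0$ and zero elsewhere. Extend $g,h$ smoothly, and take the new piece of boundary as $\Gamma$. Elements of the new space $\U$ restrict to elements of the old one. Extend $X$, $\eta_u$ and $Lu$ by zero; then \eqref{eqL} persists. In case (I), replace $U$ by the union of $B\cap\{x_3<0\}$ and a thin neighbourhood of a path joining this set to $\Gamma$ in $U$. After shrinking $B$ we have, in both cases, $U\cap2B=\{x_3<0\}\cap2B$ and
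\begin{equation}\label{stand}
X=0,\ Lu=0\ \text{ for }x_3\le0,\qquad X=O(x_3^2),\qquad\|Lu\|_{L^2(B)}\le C\|du\|_{L^2(M\setminus U)},
\end{equation}
with $X$ smooth in $x_3\ge0$. After a linear change of coordinates preserving the half-space, the metrics $g_0=g(0)$ and $h_0=h(0)$ satisfy
\begin{equation}\label{normal}
g_0=I,\qquad h_0^{-1}=a+\nu\otimes\nu,\qquad a=\operatorname{diag}(a_1,a_2,0),\quad a_1\ge a_2>0 .
\end{equation}
Here $\nu$ is the $h_0$-unit normal to the plane $x_3=0$ with $\nu_3>0$. The plane is optic exactly when $a_1=a_2$.

\subsection{Runge approximation and carriers}

Unless stated otherwise, harmonic means $g$-harmonic. We write $K^\delta$ for the closed $\delta$-neighbourhood of $K$.

\begin{lem}\label{runge}
Let $W\subset M$ be a connected open set meeting $\Gamma$. Let $\sigma$ be an $L^2$ one-form which vanishes in $W$ and satisfies $(\sigma,du)_g=0$ for all $u\in\U$. Then there is a closed form $\theta$, vanishing in $W$, with $\div_g\theta=\div_g\sigma$ and $\|\theta\|\le C\|\sigma\|$.

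Consequently, a function harmonic near a compact star-shaped set $K\subset B$ is a uniform limit, near $K$, of elements of $\U$.
\end{lem}

\begin{proof}
Let $\theta_0$ be the orthogonal projection of $\sigma$ to $\mathcal Z$. Then $\sigma-\theta_0$ is divergence free and annihilates $d\U$. So its normal trace annihilates all functions in $C_0^\infty(\Gamma)$ satisfying \eqref{flux}. On $\Gamma$ it therefore equals the normal trace of some $\theta_1\in\mathcal H_D^1$, which can be chosen with $\|\theta_1\|\le C\|\sigma\|$. The form $\theta=\theta_0+\theta_1$ is closed and coclosed in $W$, and both its traces vanish on $W\cap\Gamma$. By unique continuation it vanishes in $W$.

Let $u$ be harmonic near $K^\delta$, and take $W=M\setminus K^\delta$. For $\sigma$ as above, $\theta=dz$ with $z$ supported in $K^\delta$, so $(\sigma,du)=(dz,du)=0$. By the Hahn--Banach theorem $du$ lies in the closure of $d\U$ in $L^2(K^\delta)$. Interior estimates finish the proof.
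\end{proof}

We borrow a term from the theory of analytic functionals. Let $y\in B$, $y_3>0$. A compact set $K\subset B$, star-shaped about $y$, is a \emph{carrier at $y$} if for every small $\delta>0$ there are a neighbourhood $V$ of $y$ and a constant $C$ with
\[
\|Lu\|_{L^2(V)}\le C\sup_{K^\delta}|u|,\qquad u\in\U .
\]
By Lemma \ref{runge}, $Lu$ is then defined near $y$, by continuity, for every $u$ harmonic near $K$, with the same estimates. The duality argument below is modelled on quantitative Runge approximation \cite{RS}.

\begin{lem}\label{apriori}
For $y$ near $0$ with $y_3>0$ there is a smallest carrier $K(y)$, and
\[
K(y)\subset\{x:\ x_3\ge0,\ |x-y|\le C_0y_3\}
\]
with $C_0$ independent of $y$.
\end{lem}

\begin{proof}
We use the three balls inequality \cite[Theorem 2.1]{ARRV}. For functions harmonic for $g$ or for $h$, and concentric balls in $B$ with radii $r_1<r_2<r_3/k$,
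\[
\|w\|_{L^2(B_{r_2})}\le C\|w\|_{L^2(B_{r_1})}^{1-\vartheta}\|w\|_{L^2(B_{r_3})}^{\vartheta},\qquad
\frac{\vartheta}{1-\vartheta}=c\,\frac{\log(kr_2/r_1)}{\log(r_3/kr_2)},
\]
where $k$ and $c$ depend only on the metrics.

Put $\rho=y_3$. Let $D_r$ be the ball with centre $(y',-\rho)$ and radius $r\rho$, and $D_r^+=D_r\cap\{x_3\ge0\}$. We take $J$ large and then $\rho$ small. Constants $C$ may depend on $y$ and $J$; only the exponents matter. Set
\[
I_1=\|du\|_{L^2(D^+_{2J})}\le I_2=\|du\|_{L^2(M\setminus U)} .
\]
We have $Lu=0$ in $D_1$ and $\|T_u\|_{L^2(D_J)}\le CI_1$. Subtract from $Lu$ the solution of \eqref{eqL} in $H_0^1(D_J)$. The three balls inequality and \eqref{stand} give, for all integers $j\ge0$,
\[
\|Lu\|_{L^2(D_3)}\le CI_1^{1-\vartheta}I_2^\vartheta\le C2^{j\vartheta}(I_1+2^{-j}I_2),
\]
where $\vartheta=\vartheta(J)\to0$ as $J\to\infty$. Let $\varphi\in L^2(D_3)$ have norm one. By the Hahn--Banach theorem, $(Lu,\varphi)=(du,\sigma_j+e_j)$ on $\U$, where $\sigma_j$ is supported in $D_{2J}^+$, $e_j$ is supported in $M\setminus U$, and
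\[
\|\sigma_j\|\le C2^{j\vartheta},\qquad\|e_j\|\le C2^{j\vartheta-j}.
\]
Put $\sigma'_j=\sigma_{j+1}-\sigma_j$ and $e'_j=e_{j+1}-e_j$. Lemma \ref{runge}, applied to $\sigma'_j+e'_j$, gives functions $z_j$ in $B$ which vanish for $x_3<0$ and satisfy $\|z_j\|\le C2^{j\vartheta}$ and $\Delta_gz_j=\div_g(\sigma'_j+e'_j)$.

In the shell $D_{5J}\setminus \overline{D_{2J}}$, $z_j$ differs from a harmonic function by $O(2^{j\vartheta-j})$, and it vanishes in a ball of radius $J\rho$. A chain of three balls inequalities gives
\[
\|z_j\|_{L^2(D_{4J}\setminus D_{3J})}\le C2^{j(\vartheta-\alpha)}.
\]
Here $\alpha\in(0,1)$ is independent of $J$ and $y$, because the shell has a fixed shape. Fix $J$ so that $\vartheta<\alpha$. If $\chi\in C_0^\infty(D_{4J})$ equals one on $D_{3J}$, then
\[
|(du,\sigma'_j)|=|(\Delta_g(\chi u),z_j)+(d(\chi u),e'_j)|\le C2^{j(\vartheta-\alpha)}\|u\|_{H^1(D^+_{4J})}.
\]
Since $(Lu,\varphi)=\lim_j(du,\sigma_j)$, summation shows that $\overline{D^+_{4J}}$ is a carrier.

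It remains to show that the intersection $K$ of two carriers $K_1,K_2$ is a carrier; by compactness the intersection of all carriers is then a carrier. Let $\chi$ be a cut-off function, supported in the interior of $K^\delta$ and equal to one near $K$. With a partition of unity, write $\Delta_g(\chi u)=f_1+f_2$, where $f_i=0$ in a fixed neighbourhood of $K_i$. Let $u_i\in H_0^1(M)$ solve $\Delta_gu_i=f_i$. Then $u_1+u_2=\chi u$ and $|u_i|\le C\sup_{K^\delta}|u|$. The functions $u-u_1$ near $K_1$ and $u_2$ near $K_2$ define one harmonic function near the star-shaped set $K_1\cup K_2$. Approximating it by Lemma \ref{runge}, we get $Lu=L_1u_1+L_2u_2$ in a fixed neighbourhood of $y$, where $L_i$ is the extension of $L$ defined by $K_i$. This gives the required bound.
\end{proof}

\subsection{Shrinking the carriers}

Call a smooth real function $\phi$ a \emph{$g$-weight} on a closed ball $\overline\Omega$ if $d\phi\ne0$ there and the $g$-Hessian of $\phi$ has positive trace on every plane containing $\nabla^g\phi$. This condition is stable under small smooth perturbations of $\phi$ and $g$. It implies H\"ormander's Carleman estimate \cite[Theorem 8.3.1]{Hor}: for large $\lambda$,
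\begin{equation}\label{carl}
\|e^{\lambda\phi}w\|\le C\|e^{\lambda\phi}\Delta_gw\|,\qquad w\in C_0^\infty(\Omega).
\end{equation}
By duality, for $f\in L^2(\Omega)$ there is $r$ with
\begin{equation}\label{solv}
\Delta_gr=f\ \text{ in }\Omega,\qquad\|e^{-\lambda\phi}r\|\le C\|e^{-\lambda\phi}f\|.
\end{equation}

Let $K_0$ be the set of all limits of $(x_n-y_n)/\rho_n$, where $y_n\to0$, $\rho_n=(y_n)_3>0$ and $x_n\in K(y_n)$. By Lemma \ref{apriori}, $K_0$ is compact and $0\in K_0\subset\{z_3\ge-1\}$.

Given such a sequence $y_n$, we \emph{rescale} by writing points as $y_n+\rho_nx$ and dividing the metrics by $\rho_n^2$. We keep the old notation for the rescaled objects. The metrics then converge smoothly on bounded sets to $g_0,h_0$, and $X\to0$ in $C^2$ on $B_*=\{|y|\le1/2\}$. Uniformly for $y\in B_*$, every point $x$ of $K(y)$ or of the segment $[y,F(y)]$ has the form
\begin{equation}\label{form}
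x=y+(1+y_3)z'+o(1),\qquad z'\in K_0,
\end{equation}
with $z'=0$ for points of the segment. Fix a ball $\Omega$ about $0$ so large that all these points lie in $\frac12\Omega$. Then $Lu$ is defined near $B_*$, and satisfies \eqref{eqL}, for every $u$ harmonic in $\Omega$.

\begin{lem}\label{weights}
Let $z\in K_0$, $Ay=y+y_3z$, and let $N$ be a covector such that, for some $c>0$,
\begin{equation}\label{exposed}
N(z'-z)\le-c|z'-z|^2,\qquad z'\in K_0 .
\end{equation}
Assume that $g_0^{-1}N$ and $Ah_0^{-1}A^TN$ are linearly independent. Then there are a covector $\ell$ and $\kappa>0$ such that, for every small $\tau>0$,
\[
\phi(x)=N(x-z)\big(1+\tau\ell(x-z)\big),\qquad\psi(y)=-\phi(z+Ay)-\tau\kappa|y|^2
\]
are respectively a $g_0$-weight and an $h_0$-weight on $2\overline\Omega$, and, for some $c'>0$,
\begin{equation}\label{neg}
\phi\big(y+(1+y_3)z'\big)+\psi(y)\le-c'(|y|^2+|z'-z|^2),\qquad y\in B_*,\ z'\in K_0 .
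\end{equation}
\end{lem}

\begin{proof}
Put $v_1=g_0^{-1}N$ and $v_2=h_0^{-1}A^TN$, and choose $\ell$ with $\ell(v_1)>0>\ell(Av_2)$. The gradients of $\phi$ and $\psi$ are $v_1+O(\tau)$ and $-v_2+O(\tau)$. The quadratic form $N(x)\ell(x)$ is positive at $v_1$ and vanishes on its $g_0$-orthogonal complement. The form $-N(Ay)\ell(Ay)$ is positive at $v_2$ and vanishes on its $h_0$-orthogonal complement. This proves the first assertion for small $\kappa$ and $\tau$. With $\xi=(1+y_3)(z'-z)$, the argument of $\phi$ in \eqref{neg} is $z+Ay+\xi$. So the left side is at most
\[
-\tfrac c2|\xi|^2+C\tau(|y||\xi|+|\xi|^2)-\tau\kappa|y|^2,
\]
which gives \eqref{neg} for small $\tau$.
\end{proof}

\begin{lem}\label{hartogs}
The hypotheses of Lemma \ref{weights} cannot hold with $z\ne0$.
\end{lem}

\begin{proof}
Suppose that they do. Rescale along a sequence defining $z$, so that $K(0)$ contains points tending to $z$. By \eqref{form} and \eqref{neg} there is a small $\gamma>0$ such that, for large $n$, $\phi(x)+\psi(y)\le-7\gamma$ in each of the cases
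\[
y\in B_*,\ x\in[y,F(y)];\qquad\qquad 1/4\le|y|\le1/2,\ x\in K(y).
\]
Fix a large $n$; constants may depend on it. Apply \eqref{carl}, for $h$ and $\psi$, to $\chi_0Lu$, where $\chi_0\in C_0^\infty(B_*)$ equals one for $|y|\le1/4$. The right side of \eqref{eqL} is controlled by the first case. For the commutator, cover the annulus by finitely many small neighbourhoods, and use the definition of a carrier, interior estimates and both cases. We obtain
\[
\|e^{\lambda\psi}\chi_0Lu\|\le Ce^{-6\gamma\lambda}\|e^{-\lambda\phi}u\|_{L^2(\Omega)}
\]
for every harmonic $u\in L^2(\Omega)$. As $\psi(0)=0$, there is a neighbourhood $V$ of $0$ with
\begin{equation}\label{gain}
\|Lu\|_{L^2(V)}\le Ce^{-5\gamma\lambda}\|e^{-\lambda\phi}u\|_{L^2(\Omega)},\qquad\lambda\ge\lambda_0 .
\end{equation}

The set $K=\{x\in2\overline\Omega:\phi(x)\le-\gamma\}$ contains $0$. It is star-shaped about $0$ if $\tau$ and $\gamma$ were chosen small. Indeed, $N(z)>0$ by \eqref{exposed}, and $x\cdot d\phi(x)=N(z)-\gamma+O(\tau)>0$ wherever $\phi=-\gamma$.

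Let $u\in\U$ and $S=\sup_K|u|$. Let $\chi$ be smooth, with $\chi=1$ for $\phi\le-3\gamma$ and $\chi=0$ for $\phi\ge-2\gamma$. By \eqref{solv} there are harmonic functions $u_\lambda=\chi u-r_\lambda$ in $\Omega$ with $\|e^{-\lambda\phi}r_\lambda\|\le Ce^{3\gamma\lambda}S$. Now \eqref{gain} gives, in $L^2(V)$,
\[
\|Lu_{\lambda_0}\|\le CS,\qquad\|L(u_{\lambda+1}-u_\lambda)\|\le Ce^{-2\gamma\lambda}S,\qquad L(u-u_\lambda)\to0 .
\]
Hence $\|Lu\|_{L^2(V)}\le CS$. So $K$ is a carrier, and $K(0)\subset K$ for all large $n$. This contradicts $\phi(z)=0$.
\end{proof}

\begin{lem}\label{thin}
In the notation \eqref{normal}, $K_0=\{0\}$ if $a_1>a_2$. If $a_1=a_2$, then $K_0$ lies in the segment from $0$ to $(\sqrt{a_1}\,e_3-\nu)/\nu_3$.
\end{lem}

\begin{proof}
The set $\mathcal K=\nu+\nu_3K_0$ contains $\nu$ and lies in $\{m_3\ge0\}$. Put
\[
s(N)=\max_{m\in\mathcal K}N\cdot m,\qquad\mathcal O=\{N:s(N)>N\cdot\nu\}.
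\]
By Alexandrov's theorem \cite[Section 6.4]{EG}, the convex function $s$ has a second order Taylor expansion at almost every $N$. At such a point $m=\nabla s(N)\in\mathcal K$ and, since $s$ is Lipschitz, $s(N+\xi)\le(N+\xi)\cdot m+C|\xi|^2$ for all $\xi$. Taking $\xi=(m'-m)/2C$, we get $N\cdot(m'-m)\le-|m'-m|^2/4C$ for all $m'\in\mathcal K$. So \eqref{exposed} holds for $z=(m-\nu)/\nu_3$. For this $z$ we have $Ah_0^{-1}A^T=a+m\otimes m$, and $z\ne0$ if $N\in\mathcal O$.

By Lemma \ref{hartogs}, $aN+s\nabla s$ is therefore parallel to $N$ almost everywhere in $\mathcal O$. Hence the locally Lipschitz function $(s^2+N\cdot aN)/|N|^2$ equals a constant $\Lambda$ on each component $\mathcal D$ of $\mathcal O$. That is,
\[
s(N)^2=q(N):=\Lambda|N|^2-N\cdot aN\quad\text{on }\overline{\mathcal D}.
\]
The set $\mathcal O$ is the union of the half-spaces $\{N\cdot(m-\nu)>0\}$, $m\in\mathcal K\setminus\{\nu\}$, so $\mathcal D$ contains one of them. As $q$ is even, $q\ge0$ everywhere, and $\Lambda\ge a_1$.

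Suppose that $\Lambda>a_2$. The zero set $l$ of $q$ is then $\{0\}$ or the first coordinate axis. Since $\mathcal D\setminus l$ is connected, $s=\pm\sqrt q$ on $\overline{\mathcal D}$ with a fixed sign. The set $\overline{\mathcal D}\setminus l$ contains a pair $\pm N$, and $s(N)+s(-N)\ge0$, so the sign is plus. Now $\mathcal P=\{N\cdot\nu\le0\}\setminus l$ is connected and meets $\overline{\mathcal D}$. At a point of $\mathcal P\cap\overline{\mathcal D}$ we have $s>0\ge N\cdot\nu$, so that point lies in $\mathcal D$. Hence $\mathcal P\subset\mathcal D$. In particular $s(-e_3)>0$, contradicting $\mathcal K\subset\{m_3\ge0\}$.

If $a_1>a_2$, it follows that $\mathcal O=\emptyset$ and $\mathcal K=\{\nu\}$. If $a_1=a_2$, then $s^2=a_1N_3^2$ on $\mathcal O$. Since $\p s/\p N_3\ge0$, we have $s=\sqrt{a_1}N_3$ there. Thus $s(N)\le\max(N\cdot\nu,\sqrt{a_1}N_3)$ for all $N$, and $\mathcal K\subset[\nu,\sqrt{a_1}\,e_3]$.
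\end{proof}

\subsection{Wave packets and the proof of Proposition \ref{main}}

The next construction goes back to \cite[Chapter VI]{Hor}.

\begin{lem}\label{packet}
Let $\phi$ be a $g$-weight on $2\overline\Omega$ with $\phi(0)=0$. Let $\zeta$ be a complex covector at $0$ with $g^{-1}(\zeta,\zeta)=0$ and $\Re\zeta=d\phi(0)$. Then there are harmonic functions $u=e^{\lambda\Phi}b_\lambda+r_\lambda$ in $\Omega$ such that $e^{-\lambda\phi}(|r_\lambda|+|dr_\lambda|)=O(\lambda^{-\infty})$, the $b_\lambda$ are bounded in $C_0^\infty(\Omega)$, $b_\lambda(0)=1$, and
\[
\Phi(0)=0,\qquad d\Phi(0)=\zeta,\qquad\Re\Phi\le\phi-c|x|^2\ \text{ on }\operatorname{supp}b_\lambda .
\]
\end{lem}

\begin{proof}
Take normal coordinates in which $\zeta$ is a positive multiple of $dx_1+i\,dx_2$. The polynomial $\zeta\cdot x+c_1(x_1+ix_2)^2-c_2x_3^2$ solves the eikonal equation $g^{-1}(d\Phi,d\Phi)=0$ up to $O(|x|^2)$. Choose $c_1\in\mathbb C$ so that the Hessian of $\Re(c_1(x_1+ix_2)^2)$ is the trace free part of $\phi''(0)$ on the $(x_1,x_2)$-plane. The trace there is positive, so the last inequality holds near $0$ when $c_2$ is large.

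The operator $\p_1+i\p_2$ maps the homogeneous polynomials of degree $j+1$ onto those of degree $j$. Hence the eikonal and transport equations can be solved to infinite order at $0$. Borel summation and a cut-off give $e^{-\lambda\phi}\Delta_g(e^{\lambda\Phi}b_\lambda)=O(\lambda^{-\infty})$ in $C^\infty$. Remove this error by \eqref{solv} on $2\Omega$. Interior estimates on balls of radius $1/\lambda$ give the pointwise bounds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $\lambda_2$ be the middle eigenvalue of $h^{-1}$ with respect to $g^{-1}$. As $x_0$ is biaxial, near $x_0$ we have
\[
h^{-1}(\xi,\xi)-\lambda_2g^{-1}(\xi,\xi)=\xi(\va)\,\xi(\vb),
\]
where $\va,\vb$ are independent real vectors depending smoothly on $(g(x),h(x))$. In the optic case, \eqref{normal} shows that we may take $\va(0)=\nu-\sqrt{a_1}\,e_3$ and $\vb(0)=\nu+\sqrt{a_1}\,e_3$. Let $N$ be a real covector, also depending smoothly on $(g(x),h(x))$, with $N(\vb)=0$ and $N(\va)>0$. We claim that near $x_0$
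\begin{equation}\label{oneside}
N(X)\ge-C\Q .
\end{equation}
Otherwise there is a sequence $y_n\to0$ such that, after rescaling and with $N_n=N(y_n)$,
\begin{equation}\label{contra}
\delta_n:=-N_n(X(0))>n\varepsilon_n^2,\qquad\varepsilon_n:=|X(0)|+|dX(0)|.
\end{equation}

By Lemma \ref{thin}, \eqref{exposed} holds for $z=0$ and $N(x_0)$. Moreover, $h^{-1}N=\lambda_2g^{-1}N+\frac12N(\va)\vb$ is not parallel to $g^{-1}N$, because $N(\vb)=0$. Take $\phi,\psi$ from Lemma \ref{weights}, and replace $N(x_0)$ by $N_n$ in their definition. For large $n$ they are weights for $g$ and $h$, and for some $\gamma>0$,
\begin{equation}\label{annulus}
\phi(x)+\psi(y)\le-2\gamma\quad\text{if }1/4\le|y|\le1/2,\ x\in K(y).
\end{equation}
On $B_*$ we have $|X(y)-X(0)|\le\varepsilon_n|y|+o(1)|y|^2$. Together with \eqref{contra} this gives, for large $n$ and $0\le t\le 1$,
\begin{equation}\label{phase}
\begin{aligned}
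\phi(F_ty)+\psi(y)&\le tN_n(X(y))+Ct|X(y)|\big(|y|+|X(y)|\big)-\tau\kappa|y|^2\\
&\le t\big(-\delta_n+C\varepsilon_n|y|+C\varepsilon_n^2\big)-(\tau\kappa-o(1))|y|^2\\
&\le-\tfrac12t\delta_n-\tfrac12\tau\kappa|y|^2 .
\end{aligned}
\end{equation}

Fix such an $n$. At the origin choose a real covector $\xi$ with $\xi(\vb)=0$, which is $g$-orthogonal to $N_n$ and has the same $g$-length. Then $\zeta=N_n+i\xi$ is null for both $g$ and $h$. Lemma \ref{packet} gives a $g$-harmonic $u$ with phase $\Phi$ for $(\phi,\zeta)$, and an $h$-harmonic $v$ with phase $\Psi$ for $(\psi,-\zeta)$. Insert $u$ and $\chi_0v$ in \eqref{ident}, with $\chi_0$ as in the proof of Lemma \ref{hartogs}. By \eqref{annulus} and the definition of a carrier, the right side is $O(e^{-\gamma\lambda})$.

On the left, replace $y$ by $\lambda^{-1/2}y$ and $t$ by $t/\lambda$. By \eqref{phase} and dominated convergence, $\lambda^{1/2}$ times the left side tends to a nonzero multiple of
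\[
\det\big(g^{-1}\zeta,X(0),h^{-1}\zeta\big)\int_0^\infty e^{t\zeta(X(0))}dt\int_{\R^3}e^{\frac12(\Phi''(0)+\Psi''(0))y\cdot y}\,dy .
\]
Both integrals are nonzero, since $\Re\zeta(X(0))=-\delta_n$ and the quadratic form has negative definite real part. The vectors $g^{-1}\zeta$ and $h^{-1}\zeta=\lambda_2g^{-1}\zeta+\frac12\zeta(\va)\vb$ are independent, because $\zeta(\va)\ne0$ and the real vector $\vb$ is not $g$-null. So they span $\ker\zeta$, which does not contain $X(0)$. The determinant is nonzero as well, and this contradiction proves \eqref{oneside}.

Now exchange the two media (in case (B), before the cap is attached). This replaces $g,F$ by $F^*g,F^{-1}$, where $F^*g=g+O(|X|+|dX|)$. At the point $F(y)$ the new displacement is $-X(y)$, the new covector is $N(y)+O(|X(y)|+|dX(y)|)$, and the new $\Q$ is comparable to $\Q(y)$. So \eqref{oneside} gives
\[
N(X)\le C\Q+C|X|(|X|+|dX|)\le C\Q .
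\]
Thus $|N(X)|\le C\Q$. Two choices of $N$ span the annihilator of $\vb$. In the optic case $\vb_3(0)>0$, and the assertion follows after dividing $\vb$ by $\vb_3$. In the other case $K_0=\{0\}$, so $\va$ and $\vb$ may be interchanged, and $|X|\le C\Q$.
\end{proof}

\subsection{Determination of the medium}

\begin{lem}\label{local}
Let $x_0$ be as in Proposition \ref{main}. If the plane $x_3=0$ is not optic at $x_0$, or if $F$ preserves a volume form, then $F=\id$ near $x_0$.
\end{lem}

\begin{proof}
Fix a small $r>0$. For small $t>0$ put $\mathcal C_t=\{-r<x_3<t-|x'|^2\}$ and $S=\sup_{\mathcal C_t}|X|$, so that $S\to0$ as $t\to0$. These domains satisfy a uniform cone condition. Hence, uniformly in $t$,
\begin{equation}\label{interp}
\|dY\|_{L^\infty(\mathcal C_t)}\le C_k\|Y\|_{L^\infty(\mathcal C_t)}^{1-1/k}\|Y\|_{W^{k,\infty}(\mathcal C_t)}^{1/k}.
\end{equation}
Also $\Q\le2t\sup_{\mathcal C_t}|dX|^2$ in $\mathcal C_t\cap\{x_3>0\}$. If the plane is not optic, Proposition \ref{main} and \eqref{interp} with $k=2$ give $S\le CtS$. So $S=0$ for small $t$.

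In the optic case put $Y=X-X_3\vb$, so that $|Y|\le C\Q$. Preservation of volume gives $\div X=O(|X|+|dX|^2)$, whence
\begin{equation}\label{transport}
|\vb\cdot\nabla X_3|\le C(|X|+|dX|^2+|dY|).
\end{equation}
If $X=O(x_3^k)$ with $k\ge2$, then $Y=O(x_3^{2k-1})$. By smoothness in $x_3\ge0$, the right side of \eqref{transport} is $O(x_3^k)$, and so $X=O(x_3^{k+1})$. Thus $X$ is smooth across $x_3=0$. Now \eqref{interp} with $k=4$ gives in turn, in $\mathcal C_t$,
\[
|dX|\le CS^{3/4},\qquad|Y|\le CS^{3/2},\qquad|dY|\le CS^{9/8}.
\]
The integral curve of $-\vb$ from a point of $\mathcal C_t\cap\{x_3>0\}$ reaches $x_3=0$ within time $t$ without leaving $\mathcal C_t$. Integrating \eqref{transport}, we get $S\le CtS+CS^{3/2}$. Again $S=0$ for small $t$.
\end{proof}

We can now prove Theorem \ref{thm1}(ii). Let $W$ be a component of $\B_\Gamma$. By Lemmas \ref{bdry} and \ref{local}, $F=\id$ near a point of $W\cap\Gamma$. Let $U$ be the component, containing this point, of the interior in $M$ of the fixed set of $F$. The set $W^\circ=W\setminus\p M$ is connected and meets $U$. If $W^\circ\not\subset U$, there is a coordinate ball in $U$ whose boundary contains a point $x_0\in W^\circ\setminus U$. After flattening the sphere, $x_0$ is of type (I). Lemma \ref{local} then gives $x_0\in U$, a contradiction. Hence $F=\id$ on $W$, and the proof is complete.

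\section{Proof of Theorem \ref{thm2}}

\subsection{Continuation without the volume form}

Let $F=F_\epsilon^{-1}\circ F_\mu$, and let $W$ be a component of $\B_\Gamma$. By hypothesis some tangent plane of $W\cap\Gamma$ is not optic, and neither are the nearby ones. By Lemmas \ref{bdry} and \ref{local}, $F=\id$ near this point. Define $U$ and $W^\circ$ as above, and suppose that $W^\circ\not\subset U$. By Lemma \ref{local}, whenever a coordinate ball in $U$ touches $W^\circ\setminus U$, its tangent plane at the point of contact is optic. We shall deduce that $W$ contains an optic surface.

Take one such ball, with centre $c_0$, radius $d_0$ and point of contact $x_0$. Moving $c_0$ towards $x_0$, we may assume that $d_0$ is small and that $x_0$ is the only point of contact. Let $n(x)$ be the Euclidean unit normal of the local field of optic planes for which $c_0=x_0+d_0n(x_0)$. For $d$ near $d_0$, the map $x\mapsto x+d\,n(x)$ has a smooth local inverse $\Pi(\cdot,d)$.

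Let $d(c)$ be the Euclidean distance from $c$ to $M\setminus U$. For $c$ near $c_0$, any nearest point $x$ is near $x_0$, and $(c-x)/d(c)$ is a normal to an optic plane, close to $n(x_0)$. So it equals $n(x)$, and $x=\Pi(c,d(c))$ is unique. It follows that $d$ is $C^1$ with $\nabla d(c)=n(\Pi(c,d(c)))$, and hence that $d$ is smooth. The image of the level surface $\{d=d_0\}$ under $\Pi(\cdot,d_0)$ is a smooth surface in $M\setminus U$. Each of its points $x$ is nearest to $x+d_0n(x)$, so its normal at $x$ is $n(x)$. It is therefore an optic surface. This contradiction proves Theorem \ref{thm2}.

\subsection{Proof of Corollary \ref{cor}}

Every closed $2$-form is exact, so $\U$ contains all harmonic functions with boundary values in $C_0^\infty(\Gamma)$. The proof of Lemma \ref{low} shows that $\widetilde R_\Gamma$ determines $\bt H_u$ on $\Gamma$, and hence $d\bt H_u=\bt{*_\epsilon}du$. So (C) provides $F_\epsilon$. In case (b) take $F_\mu=\id$.

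In case (a) the two media have, for each $s>0$, the same pairs $(\bt E,\bt H)$ for solutions of the first two equations in \eqref{lap}. These equations are invariant under $(E,H,g_\epsilon,g_\mu)\mapsto(H,-E,g_\mu,g_\epsilon)$. The same argument therefore provides $F_\mu$. In both cases Theorem \ref{thm2} gives $F_\epsilon=F_\mu$.

\subsection{Proof of Proposition \ref{generic}}

Among pairs of positive definite forms on $\R^3$, the proportional ones form a closed submanifold of codimension five. Those with exactly two distinct eigenvalues form a submanifold of codimension two. By Thom's transversality theorem \cite{GG}, an open dense set of media avoids the first and is transversal to the second. For these media the non-biaxial points lie on an embedded curve. The biaxial set is then connected and dense, and it meets $\Gamma$.

Next, work in a chart. The $4$-jets of surfaces through a given point depend on $14$ parameters. Given such a jet and the $3$-jet of $g_\mu$, proportionality of the induced metrics to third order imposes $2\cdot10=20$ independent linear conditions on the $3$-jet of $g_\epsilon$. So at a point of an optic surface, the $3$-jet of the medium lies in a semialgebraic set of codimension at least $6$. The closure of this set has the same codimension, which exceeds $\dim M$. Cover $M$ by finitely many compact coordinate patches. By jet transversality, the media whose $3$-jets avoid this closure on each patch form an open dense set. This completes the proof.

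\end{document}
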